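\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\why}{\mathsf{Why}[\X]}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\ELHr}{\mathcal{ELH}^r}
\newcommand{\full}{\mathcal{ELHI}^{n}_\bot}
\newcommand{\lite}{\mathcal{ELHI}^{n,-}_\bot}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\spawn}{\mathsf{new}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\parent}{\mathsf{parent}}
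\newcommand{\pr}{\mathsf{par}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpTime}{\textsc{ExpTime}}

\title{Output-Polynomial Why-Provenance\\ for Lightweight Description Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study why-provenance under the semiring semantics for description logic
ontologies of Bourgaux, Ozaki and Pe\~naloza. Their algorithms may need
exponential time even when the provenance is a single monomial. We show that in
their lightweight logic $\lite$, the provenance of an assertion, or of a
conjunctive query of bounded size, can be enumerated in deterministic
incremental polynomial time. Its equality with a given polynomial can be tested
in polynomial time. We then prove that annotated entailment is \NP-complete,
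both for assertions and for unrestricted conjunctive queries. These results
allow arbitrary polynomials as annotations. For monomial annotations, they
extend to the whole of $\full$ in data complexity. The enumeration method also
applies to the why-provenance of every fixed Datalog query and to the signatures
of arbitrary CNF formulas.
\end{abstract}

\section{Introduction}

An ontology written in a description logic (DL) combines facts about individuals
with general knowledge about a domain. Lightweight DLs, such as those of the
$\EL$ and DL-Lite families, are designed so that consequences can be derived
efficiently. Explaining a consequence is often harder than deriving it. For
instance, the \emph{justifications} of a consequence, that is, the minimal sets
of axioms that entail it, cannot be listed in output-polynomial time in $\EL$
unless $\PTime=\NP$~\cite{PS17}.

Database theory offers another form of explanation. In \emph{semiring
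provenance}~\cite{GKT07}, facts carry annotations, which are multiplied along a
derivation and added across derivations. The semiring $\why$ yields
\emph{why-provenance}~\cite{BKT01}, a polynomial whose monomials are the sets of
facts used by the derivations, minimal or not.

Bourgaux, Ozaki and Pe\~naloza~\cite{BOP} defined semiring provenance for the DL
$\full$. They also isolated a tractable fragment $\lite$, which covers
DL-Lite$_\mathcal{R}$ and normalized $\ELHr$. Their main algorithmic results
concern $\why$, with each axiom annotated by a variable or by $1$. They compute
the provenance of an assertion or Boolean conjunctive query (BCQ) in exponential
time. For $\lite$, they show that entailment with a given monomial $m$ is in
\PSpace\ for assertions, and in \NP\ for BCQs when the size of $m$ is fixed.

Our goal is to replace these bounds by an algorithm whose cost depends on the
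size of its output, and by tight complexity results. Table~\ref{tab:results}
summarizes the outcome. Deciding whether one monomial occurs in the provenance
turns out to be \NP-complete, while finding a monomial that is missing from a
given list takes polynomial time.

\begin{table}[ht]
\centering\small
\caption{Why-provenance in $\lite$. The earlier bounds assume annotations in
$\X\cup\{1\}$. The new ones allow any polynomials, except the last, which allows
any monomials.}
\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Earlier bound & This paper\\
\midrule
Computing provenance (bounded BCQ) & exponential time~\cite{BOP}
  & incremental polynomial time\\
Verifying provenance (bounded BCQ) & exponential time~\cite{BOP} & \PTime\\
Annotated assertion entailment & \PSpace~\cite{BOP}; \NP\ for $\ELHr$~\cite{Pen21}
  & \NP-complete\\
Annotated BCQ entailment & \NP\ for fixed $|m|$~\cite{BOP} & \NP-complete\\
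Assertion entailment, in terms of $|m|$ & $|\Omc|^{O(|m|)}$~\cite{BOP}
  & $2^{|m|}|\Omc|^{O(1)}$\\
\bottomrule
\end{tabular}
\end{table}

The paper proceeds as follows.
\begin{itemize}
\item In Section~\ref{sec:prelim}, we recall the logic and its provenance
semantics, and define the ontologies to which our polynomial bounds apply.
\item In Section~\ref{sec:grammars}, we translate an ontology and a query into
commutative grammars that generate the entailed annotations
(Theorem~\ref{thm:grammar}).
\item In Section~\ref{sec:enum}, we prove our main result.
\begin{itemize}
\item We use linear algebra to find, in polynomial time, a monomial that is
generated by a grammar and is absent from a given list
(Theorem~\ref{thm:another}).
\item We deduce the bounds for computing and verifying provenance
(Theorem~\ref{thm:main}), and their counterparts for Datalog and CNF formulas
(Corollary~\ref{cor:other}).
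\end{itemize}
\item In Section~\ref{sec:entail}, we determine the complexity of annotated
entailment.
\begin{itemize}
\item We prove membership in \NP\ (Theorem~\ref{thm:np}). For polynomial
annotations, this relies on Section~\ref{sec:enum}.
\item We prove \NP-hardness for assertions, with three fixed $\EL$ inclusions
and a distinct variable on each axiom (Theorem~\ref{thm:hard}).
\item We give an algorithm whose only exponential factor is $2^{|m|}$
(Theorem~\ref{thm:fpt}).
\end{itemize}
\item Sections~\ref{sec:related} and~\ref{sec:concl} discuss related work and
open questions.
\end{itemize}

The semantics and the logics are those of~\cite{BOP}. The closest other works
are Pe\~naloza's \NP\ upper bound for $\ELHr$~\cite{Pen21}, which left the lower
bound open, and the \NP-completeness theorem of Calautti et
al.~\cite{CLPS24a} for Datalog. Neither gives an output-polynomial algorithm.
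The longer proofs are given in full in Appendices~\ref{app:grammars}
and~\ref{app:entail}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $\why$ Semiring}

Let $\X$ be a finite set of variables. A \emph{monomial} is a subset of $\X$,
and the product of two monomials is their union. A \emph{polynomial} is a set of
monomials. The semiring $\why$ consists of all polynomials, with
\[
p+p'=p\cup p',\qquad pp'=\{m\cup m'\mid m\in p,\ m'\in p'\},\qquad
0=\emptyset,\qquad 1=\{\emptyset\}.
\]
We identify $m$ with $\{m\}$. Polynomials in inputs and outputs are explicit
lists of monomials.

Monomials satisfy $m^2=m$, but $(x+y)^2=x+y+xy$. For $k\geq1$, the polynomial
$p^k$ consists of the unions of between one and $k$ members of $p$. Any such
union is already a union of at most $\max(1,|\X|)$ members. Hence
\begin{equation}\label{eq:cap}
p^{c+1}=p^c\quad\text{for } c=\max(1,|\X|).
\end{equation}

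\subsection{Annotated Ontologies}

\paragraph{Syntax}
A \emph{role} is a role name $R$ or its inverse $R^-$, and $\inv$ exchanges the
two. An $\full$ ontology in normal form is a finite set of assertions $A(a)$ and
$R(a,b)$, where $A$ is a concept name, and of inclusions
\[
A\sqsubseteq B,\quad A\sqcap A'\sqsubseteq B,\quad A\sqsubseteq\exists P,\quad
\exists P.A\sqsubseteq B,\quad P\sqsubseteq Q,\quad P\sqcap Q\sqsubseteq\bot .
\]
In the inclusions, $A,A'$ are concept names or $\top$, $B$ is a concept name or
$\bot$, and $P,Q$ are roles. We abbreviate $\exists P.\top$ by $\exists P$. All
ontologies are assumed to be in normal form, which can be reached in polynomial
time~\cite[Section~4.1]{BOP}. Each axiom $\alpha$ of an ontology $\Omc$ carries
an annotation $\lambda(\alpha)\in\why\setminus\{0\}$. The size $|\Omc|$ includes
the annotations and the set $\X$.

\paragraph{Semantics}
An interpretation $\Imc$ has a non-empty domain $\Delta$. It assigns
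$a^\Imc\in\Delta$, $A^\Imc\subseteq\Delta\times\why$ and
$R^\Imc\subseteq\Delta^2\times\why$ to individual, concept and role names. We
put $\top^\Imc=\Delta\times\{1\}$, $\bot^\Imc=\emptyset$,
$(R^-)^\Imc=\{(e,d,p)\mid(d,e,p)\in R^\Imc\}$, and
\begin{align*}
(A\sqcap A')^\Imc&=\{(d,pp')\mid (d,p)\in A^\Imc,\ (d,p')\in A'^\Imc\},\\
(\exists P.A)^\Imc&=\{(d,pp')\mid (d,e,p)\in P^\Imc,\ (e,p')\in A^\Imc
\text{ for some }e\}.
\end{align*}
Role conjunction is treated like concept conjunction. An assertion
$\alpha=A(a)$ holds in $\Imc$ if $(a^\Imc,\lambda(\alpha))\in A^\Imc$, and
similarly for role assertions. An inclusion $\alpha=C\sqsubseteq D$ holds if
$(\vec d,p)\in C^\Imc$ implies $(\vec d,\lambda(\alpha)p)\in D^\Imc$. A
\emph{model} of $\Omc$ is an interpretation in which all its axioms hold, and
$\Omc$ is \emph{satisfiable} if it has a model.

\paragraph{Queries and provenance}
A BCQ $q$ is an existentially closed conjunction of concept and role atoms.
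Repeated atoms count separately, and an assertion is a BCQ with one atom. A
\emph{match} of $q$ in $\Imc$ maps the terms into $\Delta$, sending each name
$a$ to $a^\Imc$. It also selects, for each atom, an annotation with which the
image of that atom holds in $\Imc$. We write $\Imc\models(q,p)$ if the
annotations selected by some match have product $p$. We write
$\Omc\models(q,p)$ if this is so in every model of $\Omc$. The
\emph{provenance} of $q$ is
\[
\Pmc(q,\Omc)=\sum_{\Omc\models(q,p)}p .
\]
An enumeration runs in \emph{incremental polynomial time} if, after $t$ outputs,
it produces a new output or halts within time polynomial in $t$ and the input
size. Its total time is then polynomial in the sizes of the input and the
output.

\paragraph{Light ontologies}
Let $\sqsubseteq_\Omc$ be the least preorder on roles that contains $(P,Q)$ and
$(\inv(P),\inv(Q))$ for each $P\sqsubseteq Q\in\Omc$. A role $Q$ is
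\emph{generated} if $P\sqsubseteq_\Omc Q$ for some
$A\sqsubseteq\exists P\in\Omc$.

\begin{definition}
The \emph{width} of $\Omc$ is the number of concept names $A$ for which $\Omc$
contains an axiom $\exists P.A\sqsubseteq B$ such that $\inv(P)$ is generated.
\end{definition}

The fragment $\lite$ of~\cite{BOP} consists exactly of the ontologies of
width~$0$. We fix an arbitrary constant $b\geq1$, on which the degrees of our
polynomial bounds may depend. A BCQ is \emph{bounded} if it has at most $b$
atoms. An ontology is \emph{light} if
\begin{enumerate}[(i)]
\item it belongs to $\lite$, with arbitrary annotations, or
\item it has width at most $b$ and all its annotations are monomials.
\end{enumerate}
The width does not depend on the assertions. Case (ii) therefore covers the data
complexity of all of $\full$ with monomial annotations.

\section{From Annotated Ontologies to Grammars}\label{sec:grammars}

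The completion algorithm of~\cite{BOP} is unsound for polynomial annotations, as
its authors observe. The next example shows a difficulty that any replacement
must address.

\begin{example}\label{ex:copy}
Take $A\sqsubseteq\exists R$, $\exists R^-\sqsubseteq B$ and
$\exists R.B\sqsubseteq C$, all annotated with $1$. Each annotation $p$ of
$A(a)$ yields an $R$-successor, and then the annotation $p^2$ of $C(a)$. If
$A(a)$ is asserted with $x+y$, the provenance of $C(a)$ is $x+y+xy$. If $A(a)$
is instead derived once with $x$ and once with $y$, the provenance of $C(a)$ is
$x+y$. In both cases, $A(a)$ has provenance $x+y$.
\end{example}

We must thus distinguish one derivation used twice from two independent
derivations. To do so, we count how often each axiom is used, up to a threshold.

For a finite set $\Y$ and $c\geq1$, let $M_c(\Y)$ be the commutative monoid of
products $\prod_{y\in\Y}y^{k_y}$ with $0\leq k_y\leq c$. Multiplication adds
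exponents and truncates them at $c$. In particular, $M_1(\X)$ is the monoid of
monomials.

\begin{definition}
A \emph{grammar} $G$ over $M=M_c(\Y)$ has finitely many nonterminals, a start
symbol, and finitely many rules $F\to wF_1\cdots F_r$ with \emph{weight}
$w\in M$ and $0\leq r\leq2$. The sets $L(F)\subseteq M$ are the least ones such
that, for each rule, $u_i\in L(F_i)$ for all $i$ implies
$wu_1\cdots u_r\in L(F)$. We write $L(G)$ for the set of the start symbol.
\end{definition}

Equivalently, $L(F)$ is the set of values of the derivation trees for $F$, where
the \emph{value} of a tree is the product of the weights at its nodes. We freely
use longer rules, which can be split with fresh nonterminals.

Given $\Omc$, let $\Y=\{y_\alpha\mid\alpha\in\Omc\}$. Let $c=1$ if all
annotations are monomials, and $c=\max(1,|\X|)$ otherwise. In both cases
$\lambda(\alpha)^{c+1}=\lambda(\alpha)^c$, by $m^2=m$ or by~\eqref{eq:cap}. Thus
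$y_\alpha\mapsto\lambda(\alpha)$ extends to a homomorphism $h$ from $M_c(\Y)$ to
the multiplicative monoid of $\why$.

\begin{theorem}\label{thm:grammar}
Let $\Omc$ be an ontology, $q$ a BCQ and $n=|\Omc|+|q|$. There are a set of
\emph{patterns} and, for each pattern $\tau$, a grammar $G_\tau$ over $M_c(\Y)$
with the following properties.
\begin{enumerate}
\item If $\Omc$ is satisfiable, then $\Omc\models(q,p)$ iff $p=h(u)$ for some
$\tau$ and some $u\in L(G_\tau)$.
\item Patterns have polynomial size, can be recognized in polynomial time, and
can be listed in time $n^{O(|q|)}$.
\item Building $G_\tau$ and deciding satisfiability of $\Omc$ take polynomial
time if $\Omc$ is light, and exponential time in general.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
We build a forest-shaped universal model. A pattern describes how a match sits
in this forest. A derivation at an anonymous element depends on the rest of the
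model in two ways. It uses a power of the annotation that created the element,
and it uses powers of annotations of concepts at the parent. Nonterminals record
these dependencies, with suitably truncated multiplicities. The second kind of
dependency is absent at width $0$. It has polynomially many forms when $c=1$ and
the width is bounded. Appendix~\ref{app:grammars} gives the full proof.
\end{proof}

\begin{corollary}\label{cor:grammar}
Given a light ontology $\Omc$ and a bounded BCQ $q$, one can build in polynomial
time a grammar $G$ over $M_1(\X)$ with $L(G)=\Pmc(q,\Omc)$. If all annotations
are monomials, then for every monomial $m$ we have $\Omc\models(q,m)$ iff
$m\in L(G)$.
\end{corollary}

\begin{proof}
If $\Omc$ is unsatisfiable, it entails every annotated query. The provenance is
then $\prod_{x\in\X}(1+x)$, which has an obvious grammar. Otherwise, take the
disjoint union of the grammars $G_\tau$, with a new start symbol that rewrites
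to each of theirs. Add rules $Z_\alpha\to m$ for all $\alpha\in\Omc$ and
$m\in\lambda(\alpha)$. Replace each old weight $\prod y_\alpha^{k_\alpha}$ by
the weight $1$ followed by $k_\alpha$ copies of each $Z_\alpha$. A derivation
tree of value $u$ then extends to trees whose values are exactly the monomials
of $h(u)$. By Theorem~\ref{thm:grammar}, $L(G)=\Pmc(q,\Omc)$. The last claim
holds because each $h(u)$ is then a single monomial.
\end{proof}

\section{Computing Provenance in the $\why$ Semiring}\label{sec:enum}

Evaluating a grammar bottom-up is not output-polynomial. For example,
\[
(x_1+y_1)\cdots(x_k+y_k)\cdot x_1y_1\cdots x_ky_k
\]
is a single monomial, although the product of its first $k$ factors has $2^k$
monomials. We will keep only a few monomials for each nonterminal, chosen
according to the monomials that have already been output.

\subsection{Separating Monomials by Linear Algebra}

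Fix a polynomial $p$ with $t$ monomials. Define the family of \emph{tests}
\[
\mathcal{T}=\{\X\}\ \cup\ p\ \cup\ \{m\setminus\{x\}\mid m\in p,\ x\in m\}.
\]
It has at most $1+t(|\X|+1)$ members. For any monomial $m$, define
$\varphi(m)\in\mathbb{F}_2^{\mathcal{T}}$ by $\varphi(m)_T=1$ iff
$m\subseteq T$. A union is contained in $T$ iff both its parts are, so
\begin{equation}\label{eq:mult}
\varphi(mm')=\varphi(m)\odot\varphi(m'),
\end{equation}
where $\odot$ is the coordinatewise product.

\begin{lemma}\label{lem:sep}
For every monomial $m$, we have $\varphi(m)\in\spn\varphi(p)$ iff $m\in p$.
\end{lemma}

\begin{proof}
One direction is trivial. For the other, suppose that $m\notin p$ and that
$\varphi(m)=\sum_{m'\in p'}\varphi(m')$ for some $p'\subseteq p$. The coordinate
$\X$ shows that $p'$ is non-empty. Let $m_0$ be an inclusion-minimal member of
$p'$. At the coordinate $m_0$ the sum equals $1$, so $m\subseteq m_0$. Since
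$m\neq m_0$, there is some $x\in m_0\setminus m$. At the coordinate
$m_0\setminus\{x\}$, the vector $\varphi(m)$ equals $1$, whereas the sum equals
$0$ by minimality of $m_0$. This is a contradiction.
\end{proof}

\begin{example}
Let $\X=\{x,y\}$ and $p=x+y$. The tests are $\X,\{x\},\{y\},\emptyset$. We get
$\varphi(x)=1100$ and $\varphi(y)=1010$. Their span contains neither
$\varphi(xy)=1000$ nor $\varphi(1)=1111$.
\end{example}

By Lemma~\ref{lem:sep}, containment in $p$ is a question about spans.
By~\eqref{eq:mult}, spans can be propagated through a grammar by saturating
bases, as in equivalence tests for weighted automata~\cite{Sei90,Tze92}.

\begin{theorem}\label{thm:another}
Given a grammar $G$ over $M_1(\X)$ and a polynomial $p$, one can do the
following in deterministic polynomial time:
\begin{enumerate}
\item find a monomial in $L(G)\setminus p$, or conclude that $L(G)\subseteq p$;
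\item decide whether $L(G)=p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Start with $K_F=\emptyset$ for every nonterminal $F$. Apply the following
step for as long as possible.
\begin{quote}
Choose a rule $F\to wF_1\cdots F_r$ and monomials $m_i\in K_{F_i}$ such that
$\varphi(wm_1\cdots m_r)\notin\spn\varphi(K_F)$. Add $wm_1\cdots m_r$ to $K_F$.
\end{quote}
Throughout, $K_F\subseteq L(F)$. Each step increases the dimension of one span,
so $|K_F|\leq|\mathcal{T}|$. Since $r\leq2$, each rule has at most
$|\mathcal{T}|^2$ instances to examine in a step. Each is tested by Gaussian
elimination, so the procedure runs in polynomial time.

Let $V_F=\spn\varphi(K_F)$ on termination. For every rule
$F\to wF_1\cdots F_r$, termination and~\eqref{eq:mult} give
\[
\varphi(w)\odot v_1\odot\dots\odot v_r\in V_F
\]
whenever $v_i\in\varphi(K_{F_i})$ for all $i$. The left-hand side is linear in
each $v_i$, so this holds for all $v_i\in V_{F_i}$. Induction on derivation
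trees now yields $\varphi(L(F))\subseteq V_F$ for every $F$.

Let $F_0$ be the start symbol. If $K_{F_0}$ has a member outside $p$, return it.
Otherwise $\varphi(L(G))\subseteq V_{F_0}\subseteq\spn\varphi(p)$, and
Lemma~\ref{lem:sep} gives $L(G)\subseteq p$.

(2) We have $L(G)=p$ iff $L(G)\subseteq p$ and
$L(G)\not\subseteq p\setminus\{m\}$ for every $m\in p$. This takes $t+1$
applications of~(1).
\end{proof}

\subsection{Enumerating and Verifying Provenance}

\begin{theorem}\label{thm:main}
Let $\Omc$ be a light ontology and $q$ a bounded BCQ, for instance an assertion.
\begin{enumerate}
\item The monomials of $\Pmc(q,\Omc)$ can be enumerated in deterministic
incremental polynomial time. In particular, $\Pmc(q,\Omc)$ can be computed in
time polynomial in $|\Omc|$ and its number of monomials.
\item Given a polynomial $p$, both $\Pmc(q,\Omc)\subseteq p$ and
$\Pmc(q,\Omc)=p$ can be decided in polynomial time.
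\end{enumerate}
\end{theorem}

\begin{proof}
Build the grammar $G$ of Corollary~\ref{cor:grammar}. Then (2) is
Theorem~\ref{thm:another}. For (1), start from $p=0$. Repeatedly find a monomial
of $L(G)\setminus p$, output it and add it to $p$, until there is none.
\end{proof}

\begin{remark}
If $\X=\emptyset$, the provenance is $1$ or $0$ according to whether $q$ is
classically entailed. Classical entailment is \NP-hard for unrestricted BCQs,
and \ExpTime-hard for assertions in $\full$ (see~\cite[Table~1]{BOP}). Hence the
bound on the query cannot be dropped unless $\PTime=\NP$, and the bound on the
width cannot be dropped at all.
\end{remark}

Theorem~\ref{thm:another} does not mention ontologies, and it has two further
consequences. The why-provenance of a Datalog answer is the family of leaf sets
of its proof trees~\cite{CLPS24a}. A \emph{signature} of a CNF formula is the
set of all clauses satisfied by some one assignment~\cite{BBC21}.

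\begin{corollary}\label{cor:other}
The following can be enumerated in incremental polynomial time:
\begin{enumerate}
\item for a fixed Datalog query, the why-provenance of a given answer over a
given database;
\item the signatures of an arbitrary CNF formula.
\end{enumerate}
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, it suffices to give grammars of
polynomial size. For (1), take the ground atoms as nonterminals, and the ground
instances of the program rules as rules of weight $1$. Add $\beta\to x_\beta$
for each database fact $\beta$. For (2), let $\X$ be the set of clauses. Let
$m_{i,v}$ be the set of clauses satisfied by giving the value $v\in\{0,1\}$ to
the $i$th propositional variable. Use the rules $F_0\to1$ and
$F_i\to m_{i,v}F_{i-1}$, with the last $F_i$ as start symbol.
\end{proof}

\section{Annotated Entailment in the $\why$ Semiring}\label{sec:entail}

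We now consider the problem of deciding $\Omc\models(q,p)$, where $\Omc$, $q$
and $p$ are all part of the input.

\subsection{Upper Bounds}

Derivation trees may have to be exponentially large, but they can always be
compressed. The next lemma is proved in Appendix~\ref{app:entail} by a pumping
argument. Arguments of this kind underlie the \NP\ bounds
of~\cite{Pen21,CLPS24a}, which concern the case $c=1$.

\begin{lemma}\label{lem:short}
Let $G$ be a grammar over $M_c(\Y)$ with $g$ nonterminals, and let $H=c|\Y|$.
Every $u\in L(G)$ is the value of a derivation tree with at most $(H^2+1)g$
distinct subtrees.
\end{lemma}

\begin{theorem}\label{thm:np}
For unrestricted BCQs $q$ and polynomials $p$, deciding $\Omc\models(q,p)$ is in
\NP\ for light ontologies. For arbitrarily annotated $\full$ ontologies, it is
in \ExpTime, and $\Pmc(q,\Omc)$ can be computed in exponential time.
\end{theorem}

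\begin{proof}
We use Theorem~\ref{thm:grammar}. Let $\Omc$ be light. Accept if it is
unsatisfiable. Otherwise, guess a pattern $\tau$ and build $G_\tau$. Guess a
derivation tree as in Lemma~\ref{lem:short}, represented as a directed acyclic
graph, and compute its value $u=\prod y_\alpha^{k_\alpha}$. It remains to check
that $\prod\lambda(\alpha)^{k_\alpha}=p$. Expanding this product could take
exponential time. However, it has at most $c|\Y|$ factors, so it is generated by
a grammar of polynomial size. Theorem~\ref{thm:another}(2) performs the check in
polynomial time.

In general, there are exponentially many patterns, and $G_\tau$, $M_c(\Y)$ and
$M_1(\X)$ have exponential size. After testing satisfiability, we can thus
compute all sets $L(G_\tau)$ by fixpoint iteration, and their images under $h$,
in exponential time.
\end{proof}

\subsection{Lower Bound}

The \ExpTime\ bound matches the complexity of classical entailment. The \NP\
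bound is tight even for assertions, and even when the variables merely identify
the axioms.

\begin{theorem}\label{thm:hard}
Deciding $\Omc\models(A(a),m)$ is \NP-hard when the inclusions of $\Omc$ are
\[
\exists R.A\sqsubseteq B,\qquad\exists S.A\sqsubseteq C,\qquad
B\sqcap C\sqsubseteq A,
\]
all axioms carry distinct variables, and $m$ is the product of all these
variables. Hence annotated entailment of assertions and of BCQs is \NP-complete
for $\lite$ and for light ontologies.
\end{theorem}

\begin{proof}[Proof sketch]
We reduce from Set Cover with $g$ sets and budget $k$. A derivation selects
$g+k$ sets, with repetition. To use every axiom, it must select each set at
least once. It must also visit each element more often than these $g$ compulsory
selections do. The other $k$ selections therefore form a cover. The full proof
is in Appendix~\ref{app:entail}.
\end{proof}

\subsection{Dependence on the Monomial}

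\begin{theorem}\label{thm:fpt}
Let $\Omc$ be light and annotated with monomials, and let $q$ be bounded. Then
$\Omc\models(q,m)$ can be decided in time $2^{|m|}|\Omc|^{O(1)}$.
\end{theorem}

\begin{proof}
Build the grammar of Corollary~\ref{cor:grammar}, and delete the rules whose
weight is not contained in $m$. Represent each $L(F)$ by a $0/1$ table indexed
by the subsets of $m$, and compute these tables by fixpoint iteration. By
Lemma~\ref{lem:short}, polynomially many rounds suffice.

Tables are multiplied by the covering product of~\cite{BHKK07}. Put
$\hat f(T)=\sum_{T'\subseteq T}f(T')$. Then $\hat f_1\hat f_2$ is the transform
of $T\mapsto\sum_{T_1\cup T_2=T}f_1(T_1)f_2(T_2)$, whose support is the required
product. The transform and its inverse can be computed one variable at a time,
with $O(|m|2^{|m|})$ operations on $O(|m|)$-bit integers.
\end{proof}

Any improvement of the base $2$ would give the same improvement for Set Cover,
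measured in the size of the universe (Remark~\ref{rem:setcover}).

\section{Related Work on Computing Why-Provenance}\label{sec:related}

\paragraph{Provenance for lightweight DLs}
Calvanese et al.~\cite{CLOPX19} proved \NP-completeness of annotated query
entailment for DL-Lite$_\mathcal{R}$. Bourgaux et al.~\cite{BOPP20} obtained a
\PSpace\ bound for axioms and an exponential bound for BCQs in $\ELHr$.
Pe\~naloza~\cite{Pen21} lowered the former to \NP\ by viewing completion rules
as a weighted tree automaton, a precursor of our grammars. These works annotate
axioms with variables or monomials. For such annotations,
Theorem~\ref{thm:np} extends Pe\~naloza's bound to $\lite$ and to BCQs, and
Theorem~\ref{thm:hard} supplies the matching lower bound for assertions.
Decomposing query matches along a forest is a standard
technique~\cite{GLHS08}. Bounding the multiplicities of conditions on a parent
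is an idea taken from the completion algorithm of~\cite[Section~6.1]{BOP}. We
combine it with exponents to handle polynomial annotations.

\paragraph{Provenance for Datalog}
Calautti et al.~\cite{CLPS24a} showed that membership in the why-provenance is
\NP-complete in data complexity. Their lower bound concerns Datalog programs,
whereas Theorem~\ref{thm:hard} holds within $\EL$. Existing approaches compute
explanations with rule engines~\cite{EKM22}, SAT solvers~\cite{CLPS24b} or
integer programming~\cite{CMP26}. We know of no earlier output-polynomial bound
for recursive queries. Corollary~\ref{cor:other} concerns arbitrary proof trees,
and not the unambiguous ones of~\cite{CLPS24b}.

\paragraph{Enumeration and linear algebra}
B\'erczi et al.~\cite{BBC21} enumerate CNF signatures in incremental polynomial
time when the clause size is bounded, and point out that recognizing a signature
is nevertheless \NP-hard. Corollary~\ref{cor:other} removes the bound on the
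clause size. Besides the automata algorithms of Seidl~\cite{Sei90} and
Tzeng~\cite{Tze92}, the rank-based method of Bodlaender et al.~\cite{BCKN15}
also keeps a basis of partial solutions. Tests of the form $m\subseteq T$ are
used in the interpolation of sparse polynomials and set
functions~\cite{RB91,WAS21}. Our algorithm derives such tests from the current
output list and propagates bases through the grammar, so it never has to count
derivations.

\section{Conclusions and Future Work}\label{sec:concl}

For light ontologies, the why-provenance of a bounded query can be computed in
output-polynomial time and verified in polynomial time. Annotated entailment is
\NP-complete.

\subsection{Discussion}
The two inclusions between a given polynomial $p$ and the provenance of an
assertion behave differently. Testing $\Pmc(q,\Omc)\subseteq p$ is tractable,
while testing $p\subseteq\Pmc(q,\Omc)$ is \NP-hard. There is no conflict with
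the hardness of listing justifications~\cite{PS17}. When the axioms of a
satisfiable ontology carry distinct variables, justifications correspond to the
minimal monomials of the provenance, and these may form an exponentially small
part of it.

\subsection{Future Work}
We do not know whether Theorem~\ref{thm:main} can be strengthened to polynomial
delay or to polynomial space. For fixed ontologies of positive width whose
assertions carry arbitrary polynomials, our construction gives only an
exponential bound. We have not implemented the algorithms.

\appendix

\section{Proofs for Section~\ref{sec:grammars}}\label{app:grammars}

Let $M=M_c(\Y)$ and $N=c|\Y|+1$. For $U,V\subseteq M$, write
$UV=\{uv\mid u\in U,v\in V\}$. We distinguish the $r$-fold product $U^r$ from
the set of powers $U^{(k)}=\{u^k\mid u\in U\}$. Note that $U^{(0)}$ is $\{1\}$
if $U$ is non-empty, and is empty otherwise.

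\begin{lemma}\label{lem:arith}
We have $(UV)^{(k)}=U^{(k)}V^{(k)}$ and $(U^{(k)})^{(k')}=U^{(\min(c,kk'))}$.
Moreover, $U^r=U^N$ for all $r\geq N$.
\end{lemma}

\begin{proof}
The first two identities follow from commutativity and $u^{c+1}=u^c$. Let
$r\geq N$ and $u_1,\dots,u_r\in U$. Along $1,u_1,u_1u_2,\dots,u_1\cdots u_r$, no
exponent decreases, and the total degree stays below $N$. Hence two consecutive
terms are equal. The corresponding factor can be deleted or repeated without
changing the product. Thus $U^r\subseteq U^{r-1}$ and $U^r\subseteq U^{r+1}$ for
all $r\geq N$, which proves the claim.
\end{proof}

\subsection{Forest Programs}

A \emph{forest program} $\Pi$ has a finite set $\Ind$ of \emph{roots}, finitely
many unary \emph{predicates}, and finitely many \emph{ground atoms}. The ground
atoms include $B(a)$ for every predicate $B$ and root $a$. The program defines a
forest of \emph{nodes}, a set $B(d)\subseteq M$ for each predicate $B$ and node
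$d$, and a subset of $M$ for each further ground atom. It has finitely many
rules of the following forms, where $w\in M$ and $r\leq2$.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Kind & Rule & Effect\\
\midrule
ground & $F\leftarrow wF_1\cdots F_r$
  & add $wF_1\cdots F_r$ to the ground atom $F$\\
local & $B\leftarrow wA_1\cdots A_r$
  & add $wA_1(d)\cdots A_r(d)$ to $B(d)$, for every node $d$\\
spawn & $\sigma\colon B\leftarrow\spawn(A)$
  & for $u\in A(d)$, create the child $d\sigma u$ of $d$ and add $u$ to
    $B(d\sigma u)$\\
up & $B\leftarrow\child(A)$ & add $A(e)$ to $B(d)$, for every child $e$ of $d$\\
down & $B\leftarrow\parent(A)$
  & add $A(d)$ to $B(e)$, for every child $e$ of $d$\\
\bottomrule
\end{tabular}
\end{center}
Longer ground and local rules are split using fresh symbols. At stage $0$, the
nodes are the roots and all sets are empty. Stage $\ell+1$ results from applying
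all rules to stage $\ell$, each node being created only once. We write
$B_\ell(d)$ for the set at stage $\ell$, and $B(d)$ for the union over all
stages. If the node $d\sigma u$ exists at stage $\ell$, then $u\in A_\ell(d)$,
where $A$ is the body of $\sigma$.

\subsection{From Ontologies to Forest Programs}

Let $\Ind$ consist of the individual names in $\Omc$ and $q$, or of one
arbitrary name if there are none. The predicates of $\Pi_\Omc$ include $\top$
and the concept names of $\Omc$ and $q$. For each role name $R$ of $\Omc$ and
$q$, there are ground atoms $R(a,a')$ for $a,a'\in\Ind$, and $R^-(a,a')$ stands
for $R(a',a)$. There are also predicates $E_R$ and $E_{R^-}$. The set $E_P(e)$
will hold the annotations of the $P$-edge from the parent of $e$ to $e$.

The program contains the local rule $\top\leftarrow1$. For each axiom $\alpha$
without $\bot$, it contains the rules below, where $a,a'$ range over $\Ind$ and
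$T_\alpha,U_\alpha,\hat A$ are fresh predicates.
\begin{itemize}
\item If $\alpha$ is an assertion, the ground rule $\alpha\leftarrow y_\alpha$.
\item If $\alpha$ is $A\sqsubseteq B$ or $A\sqcap A'\sqsubseteq B$, the rule
$B\leftarrow y_\alpha A$ or $B\leftarrow y_\alpha AA'$, respectively.
\item If $\alpha$ is $A\sqsubseteq\exists P$, the rules
$T_\alpha\leftarrow\spawn(A)$ and $E_P\leftarrow y_\alpha T_\alpha$.
\item If $\alpha$ is $P\sqsubseteq Q$, the rules
$Q(a,a')\leftarrow y_\alpha P(a,a')$, $E_Q\leftarrow y_\alpha E_P$ and
$E_{\inv(Q)}\leftarrow y_\alpha E_{\inv(P)}$.
\item If $\alpha$ is $\exists P.A\sqsubseteq B$, the rules
$B(a)\leftarrow y_\alpha P(a,a')A(a')$, $U_\alpha\leftarrow y_\alpha E_PA$ and
$B\leftarrow\child(U_\alpha)$. If $\inv(P)$ is generated, we also add
\begin{itemize}
\item $B\leftarrow y_\alpha E_{\inv(P)}$ when $A=\top$;
\item $\hat A\leftarrow\parent(A)$ and $B\leftarrow y_\alpha E_{\inv(P)}\hat A$
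otherwise.
\end{itemize}
\end{itemize}
The number of predicates in bodies of down rules is at most the width of $\Omc$.
By induction on stages, the auxiliary predicates $E_P,T_\alpha,U_\alpha,\hat A$
are empty at the roots, and $E_P$ is empty everywhere unless $P$ is generated.

Define an interpretation $\Imc$ whose domain is the set of nodes. Names in
$\Ind$ denote themselves, and all other names denote an arbitrary root. Put
$A^\Imc=\{(d,h(u))\mid u\in A(d)\}$. Let $P^\Imc$ consist of the triples
\begin{enumerate}[(a)]
\item $(a,a',h(u))$ with $a,a'\in\Ind$ and $u\in P(a,a')$;
\item $(d,e,h(u))$ with $e$ a child of $d$ and $u\in E_P(e)$;
\item $(e,d,h(u))$ with $e$ a child of $d$ and $u\in E_{\inv(P)}(e)$.
\end{enumerate}
This description agrees with the semantics of inverse roles and of $\top$.

\begin{lemma}\label{lem:universal}
The ontology $\Omc$ is satisfiable iff $\Imc$ satisfies its axioms that contain
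$\bot$. In that case, $\Omc\models(q,p)$ iff $\Imc\models(q,p)$.
\end{lemma}

\begin{proof}
We first check that $\Imc$ satisfies every axiom without $\bot$. Since $h$ is a
homomorphism, this is immediate for the first three items above. For
$P\sqsubseteq Q$, the three rules handle triples of types (a), (b) and (c). For
$\exists P.A\sqsubseteq B$, the ground rule handles type (a), and the two rules
with $U_\alpha$ handle type (b). Type (c) occurs only if $\inv(P)$ is generated,
and is then handled by the remaining rules.

Now let $\Jmc$ be a model of $\Omc$. By induction on stages, we define a map
$\eta$ from nodes to the domain of $\Jmc$, with $\eta(a)=a^\Jmc$ for
$a\in\Ind$. We maintain the following invariants, where $e$ is a child of $d$.
\begin{itemize}
\item If $u\in A(d)$, with $A$ a concept name or $\top$, or if $u\in\hat A(e)$,
then $(\eta(d),h(u))\in A^\Jmc$.
\item If $u\in P(a,a')$, then $(\eta(a),\eta(a'),h(u))\in P^\Jmc$.
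\item If $u\in E_P(e)$, then $(\eta(d),\eta(e),h(u))\in P^\Jmc$.
\item If $u\in T_\alpha(e)$ with $\alpha=A\sqsubseteq\exists P$, then
$(\eta(d),\eta(e),\lambda(\alpha)h(u))\in P^\Jmc$.
\item If $u\in U_\alpha(e)$ with $\alpha=\exists P.A\sqsubseteq B$, then
$(\eta(d),h(u))\in B^\Jmc$.
\end{itemize}
Suppose that the spawn rule of $\alpha=A\sqsubseteq\exists P$ creates $e$ from
$u\in A(d)$. Then $(\eta(d),h(u))\in A^\Jmc$, so $\eta(d)$ has a $P$-successor
with annotation $\lambda(\alpha)h(u)$. We let $\eta(e)$ be this successor. Every
other rule either restates an invariant or applies the corresponding axiom, or
the definition of $\top$, in $\Jmc$. So the invariants are preserved.

Thus $\eta$ preserves all annotated concept and role memberships. It sends a
violation of an axiom with $\bot$ to a violation in $\Jmc$, and a match of $q$
to a match with the same annotations. Both claims follow.
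\end{proof}

\subsection{Encoding the Query}

A \emph{pattern} is a pair $\tau=(f,\pr)$ satisfying three conditions.
\begin{itemize}
\item The map $f$ sends the terms of $q$ into $\Ind\cup\{1,\dots,|q|\}$ and
fixes the individual names. Its image $V$ is the set of \emph{vertices}.
\item The partial map $\pr$ goes from $V\setminus\Ind$ to $V$ and has no cycles.
\item For each atom $R(t,t')$ of $q$, either $f(t),f(t')\in\Ind$, or
$f(t)=\pr(f(t'))$, or $f(t')=\pr(f(t))$.
\end{itemize}
Since $|V|\leq|q|$, patterns satisfy Theorem~\ref{thm:grammar}(2).

\begin{lemma}\label{lem:query}
For each pattern $\tau$, one can extend $\Pi_\Omc$ in polynomial time to a
program $\Pi_\tau$ with a ground atom $\goal_\tau$, without adding spawn or down
rules. These programs satisfy: $\Imc\models(q,p)$ iff $p=h(u)$ for some $\tau$
and some $u\in\goal_\tau$.
\end{lemma}

\begin{proof}
We attach a list of predicates to each vertex. An atom $A(t)$ attaches $A$ to
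$f(t)$. An atom $R(t,t')$ attaches $E_R$ to $f(t')$ if $f(t)=\pr(f(t'))$, and
attaches $E_{R^-}$ to $f(t)$ if $f(t')=\pr(f(t))$. Each remaining role atom
contributes the ground atom $R(f(t),f(t'))$ to a list $\Gamma$.

An \emph{embedding} is a map $\epsilon$ from $V$ to nodes that fixes
$V\cap\Ind$ and makes $\epsilon(\nu)$ a child of $\epsilon(\pr(\nu))$ whenever
$\pr(\nu)$ is defined. It need not be injective. Let $W(\tau,\epsilon)$ be the
product of the sets in $\Gamma$ and of the sets $A(\epsilon(\nu))$, over all
vertices $\nu$ and all entries $A$ in the list of $\nu$.

If $u\in W(\tau,\epsilon)$, then $\epsilon\circ f$ yields a match with product
$h(u)$. Conversely, take a match in $\Imc$. Use its image as $V$, numbering the
nodes that are not roots, and let $\pr$ be the parent relation within this
image. By (a)--(c), this gives a pattern and an embedding such that the product
of the match lies in $h(W(\tau,\epsilon))$. It therefore suffices to ensure that
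$\goal_\tau=\bigcup_\epsilon W(\tau,\epsilon)$.

All new ground and local rules have weight $1$. For each vertex $\nu$, add a
local rule with a fresh head $Q_\nu$. Its body consists of the list of $\nu$ and
of a fresh predicate $Q'_{\nu'}$ for each $\nu'$ with $\pr(\nu')=\nu$. Add also
$Q'_{\nu'}\leftarrow\child(Q_{\nu'})$. By induction from the leaves, $Q_\nu(d)$
is the set of products contributed by the subtree of $\nu$, over all its
placements that put $\nu$ at $d$ and respect $\pr$.

For each $\nu\notin\Ind$ with $\pr(\nu)$ undefined, add the rules
$S_\nu\leftarrow Q_\nu$ and $S_\nu\leftarrow\child(S_\nu)$, and the ground rules
$F_\nu\leftarrow S_\nu(a)$ for $a\in\Ind$. Then $F_\nu=\bigcup_dQ_\nu(d)$.
Finally, add a ground rule with head $\goal_\tau$. Its body consists of
$\Gamma$, all these $F_\nu$, and the atoms $Q_a(a)$ for $a\in V\cap\Ind$. The
new rules change neither the forest nor the old sets, so $\goal_\tau$ is as
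required.
\end{proof}

\subsection{From Forest Programs to Grammars}

\begin{lemma}\label{lem:flatten}
Let $\Pi$ be a forest program and $F_0$ a ground atom. Let $D$ be the set of
predicates in the bodies of its down rules, and put
$\Lambda=(c+1)(N+1)^{(c+1)|D|}$. A grammar that generates the set $F_0$ can be
built in time polynomial in $|\Pi|$, $N$ and $\Lambda$.
\end{lemma}

\begin{proof}
We first build an \emph{extended} grammar, whose rule bodies may contain factors
$F^{(k)}$ with $0\leq k\leq c$. Such a factor stands for the set $L(F)^{(k)}$.
We remove these powers at the end.

\smallskip\noindent\emph{Demands and loads.}
A \emph{demand} $\mu$ is a multiset of pairs $(A,k)\in D\times\{0,\dots,c\}$ in
which every multiplicity is at most $N$. For a node $d$, put
\[
\mu(d)=\prod_{(A,k)\in\mu}A(d)^{(k)},
\]
with one factor per occurrence. The empty product is $\{1\}$. A \emph{load} is a
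pair $\theta=(j,\mu)$ with $0\leq j\leq c$, so there are $\Lambda$ loads. For a
node $e=d\sigma u$, put $\theta[e]=u^j\mu(d)$. The sets $\mu_\ell(d)$ and
$\theta_\ell[e]$ are defined in the same way from stage $\ell$.

Given loads $\theta_i=(j_i,\mu_i)$ and exponents $k_i$, define a load
$\theta=\langle\theta_1^{k_1}\cdots\theta_r^{k_r}\rangle$ as follows. Its first
component is $\min(c,\sum_ik_ij_i)$. For its demand, replace each $(A,k)$ in
$\mu_i$ by $(A,\min(c,kk_i))$, add the resulting multisets, and truncate the
multiplicities at $N$. By Lemma~\ref{lem:arith},
\begin{equation}\label{eq:load}
\theta[e]=\theta_1[e]^{(k_1)}\cdots\theta_r[e]^{(k_r)},
\end{equation}
and the same identity holds at every stage.

\smallskip\noindent\emph{The grammar.}
Let $E$ range over predicates and demands. The nonterminals are the ground
atoms, the symbols $\mu(a)$ for $a\in\Ind$, and the \emph{summaries}
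$[\sigma,E,\theta]$, where $\sigma$ is a spawn rule. Informally, a summary
describes the derivations of $E$ at a node created by $\sigma$, leaving out the
factors recorded in $\theta$.

We use intermediate \emph{flat rules}
$E\Leftarrow s\,E_1^{(k_1)}\cdots E_r^{(k_r)}$, where $r\leq2$ and $s$ is an
element of $M$ or a summary. They are the following.
\begin{enumerate}[(F1)]
\item Every local rule, with all exponents equal to $1$.
\item The rule $\emptyset\Leftarrow1$ for the empty demand, and
$\mu'\Leftarrow1\,\mu^{(1)}A^{(k)}$ whenever the demand $\mu'$ is $\mu$ with one
more occurrence of $(A,k)$.
\item The rule $B\Leftarrow[\sigma,C,(j,\mu)]\,A^{(j)}\mu^{(1)}$, for every up
rule $B\leftarrow\child(C)$, spawn rule $\sigma$ with body $A$, and load
$(j,\mu)$.
\end{enumerate}
The extended grammar has the following rules.
\begin{enumerate}[(G1)]
\item Every ground rule of $\Pi$.
\item $E(a)\to s\,E_1(a)^{(k_1)}\cdots E_r(a)^{(k_r)}$, for every flat rule and
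every root $a$.
\item $[\sigma,E,\langle\theta_1^{k_1}\cdots\theta_r^{k_r}\rangle]\to
s\,[\sigma,E_1,\theta_1]^{(k_1)}\cdots[\sigma,E_r,\theta_r]^{(k_r)}$, for every
flat rule, spawn rule $\sigma$ and loads $\theta_1,\dots,\theta_r$.
\item $[\sigma,B,(1,\emptyset)]\to1$, for every spawn rule $\sigma$ with head
$B$.
\item $[\sigma,B,(0,\{(A,1)\})]\to1$, for every spawn rule $\sigma$ and every
down rule $B\leftarrow\parent(A)$.
\end{enumerate}
It can be built within the stated time. For $s\in M$, we write $L(s)=\{s\}$.

\smallskip\noindent\emph{Soundness.}
We prove two claims by simultaneous induction on derivations.
\begin{itemize}
\item Every value derived for a ground atom, or for $\mu(a)$, belongs to the
corresponding set of $\Pi$.
\item If $v\in L([\sigma,E,\theta])$, then $v\,\theta[e]\subseteq E(e)$ for every
node $e$ created by $\sigma$.
\end{itemize}
Rules (G1), (G4) and (G5) clearly preserve these claims. Consider a flat rule
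and an element $v_0\in L(s)$, which satisfies the second claim if $s$ is a
summary. Then, at every node $d$,
\begin{equation}\label{eq:flat}
v_0\,E_1(d)^{(k_1)}\cdots E_r(d)^{(k_r)}\subseteq E(d).
\end{equation}
This holds by definition for (F1) and (F2). For (F3), each $u\in A(d)$ creates
the node $e=d\sigma u$, and $v_0u^j\mu(d)\subseteq C(e)\subseteq B(d)$.

Taking $d=a$ in~\eqref{eq:flat} settles (G2). For (G3), let
$v=v_0\prod_iv_i^{k_i}$ with $v_i\in L([\sigma,E_i,\theta_i])$, and let $\theta$
be the load in the head. By~\eqref{eq:load}, the induction hypothesis
and~\eqref{eq:flat},
\[
v\,\theta[e]=v_0\prod_i\bigl(v_i\,\theta_i[e]\bigr)^{(k_i)}
\subseteq v_0\prod_iE_i(e)^{(k_i)}\subseteq E(e).
\]

\smallskip\noindent\emph{Completeness.}
Say that $v$ is \emph{$\ell$-represented} for $E$ at $d$ if either
\begin{itemize}
\item $d$ is a root and $v\in L(E(d))$, or
\item $d$ is created by $\sigma$ and
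$v\in L([\sigma,E,\theta])\,\theta_\ell[d]$ for some load $\theta$.
\end{itemize}
This property persists when $\ell$ increases. It is also closed under flat
rules. Precisely, if $v_0\in L(s)$ and each $v_i$ is $\ell$-represented for
$E_i$ at $d$, then $v_0\prod_iv_i^{k_i}$ is $\ell$-represented for $E$ at $d$.
This follows from (G2) at roots, and from (G3) and~\eqref{eq:load} elsewhere.

We show by induction on $\ell$ that every $v\in B_\ell(d)$ is $\ell$-represented
for $B$ at $d$, and that every stage-$\ell$ value of a ground atom $F$ lies in
$L(F)$. Stage $0$ is trivial. Assume the claim for $\ell$. By closure under (F2)
and induction on the size of $\mu$, every element of $\mu_\ell(d)$ is
$\ell$-represented for $\mu$ at $d$. Now consider a value $v$ added at stage
$\ell+1$.
\begin{itemize}
\item If it is added by a ground rule, use (G1).
\item If it is added by a local rule, use closure under (F1).
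\item If it is added by a spawn rule $\sigma$ at $e=d\sigma v$, use (G4). The
load $(1,\emptyset)$ has value $\{v\}$ at $e$.
\item If it is added by $B\leftarrow\parent(A)$ at a child $e$ of $d$, use (G5).
At stage $\ell$, the load $(0,\{(A,1)\})$ has value $A_\ell(d)$ at $e$, and this
set contains $v$.
\item If it is added by $B\leftarrow\child(C)$ at $d$, then $v\in C_\ell(e)$ for
some node $e=d\sigma u$ of stage $\ell$. Here $u\in A_\ell(d)$, where $A$ is the
body of $\sigma$. The induction hypothesis at $e$ gives $v=v_0u^jz$ with
$v_0\in L([\sigma,C,(j,\mu)])$ and $z\in\mu_\ell(d)$. At $d$, the elements $u$
and $z$ are $\ell$-represented for $A$ and $\mu$, respectively. Closure under
(F3) shows that $v$ is $\ell$-represented for $B$ at $d$.
\end{itemize}
This completes the induction. Together with soundness, it shows that $L(F_0)$ is
the set $F_0$ of $\Pi$.

\smallskip\noindent\emph{Removing powers.}
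Introduce a nonterminal $(F,k)$ for every nonterminal $F$ and $0\leq k\leq c$.
Regard a summary $s$ in a rule body as the factor $s^{(1)}$. Replace every rule
$F\to wF_1^{(k_1)}\cdots F_r^{(k_r)}$ by the rules
\[
(F,k)\to w^k\,(F_1,\min(c,kk_1))\cdots(F_r,\min(c,kk_r))\qquad(0\leq k\leq c).
\]
The map $U\mapsto U^{(k)}$ preserves unions. By Lemma~\ref{lem:arith} and
induction on the rounds of fixpoint iteration, $L((F,k))=L(F)^{(k)}$. It remains
to split the long rules and take $(F_0,1)$ as the start symbol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grammar}]
Let $G_\tau$ be the grammar given by Lemma~\ref{lem:flatten} for $\Pi_\tau$ and
$\goal_\tau$. Item~(1) follows from Lemmas~\ref{lem:universal}
and~\ref{lem:query}, and item~(2) was noted above.

For item~(3), recall that $|D|$ is at most the width of $\Omc$. If the width is
$0$, then $\Lambda=c+1$. If it is at most $b$ and the annotations are monomials,
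then $c=1$ and $\Lambda\leq2(|\Y|+2)^{2b}$. In all cases, $\Lambda$ is at most
exponential in a polynomial of $n$.

Finally, $\Imc$ violates an axiom with $\bot$ iff its left-hand side has a match
in $\Imc$. That left-hand side is a BCQ with at most two atoms, where $\top$ is
treated as a concept name. Lemmas~\ref{lem:query} and~\ref{lem:flatten} reduce
this to non-emptiness of polynomially many grammars. Each is tested in time
polynomial in its size. By Lemma~\ref{lem:universal}, this decides
satisfiability.
\end{proof}

\section{Proofs for Section~\ref{sec:entail}}\label{app:entail}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Call a rule of weight $w$ \emph{idle} if $uw=u$. Take a derivation tree of value
$u$, and a minimal set $Z$ of its nodes whose weights have product $u$. When
these weights are multiplied one by one, each increases the total degree, by
minimality. So $|Z|\leq H$. If $w$ is the weight of a node outside $Z$, every
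exponent of $uw$ lies between that of $u$ and that of the value of the tree,
which is again $u$. Hence this node uses an idle rule.

Consider all pairs consisting of a derivation tree for the start symbol and a
set $Z$ of at most $H$ of its nodes, such that the weights in $Z$ have product
$u$ and all other nodes use idle rules. Every such tree has value $u$. Call a
node \emph{live} if its subtree meets $Z$, and choose a pair with the fewest
live nodes.

Suppose that a live node and one of its proper descendants have the same
nonterminal, and that their subtrees contain the same members of $Z$. Replacing
the upper subtree by the lower one would give a pair with fewer live nodes, so
this cannot happen. Along a path from the root, the non-empty intersections of
subtrees with $Z$ form a chain of at most $H$ sets. Each path thus contains at
most $Hg$ live nodes. Every live node is on a path from the root to a member of
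$Z$, so there are at most $H^2g$ of them.

For each nonterminal $F$ that has a derivation tree using only idle rules, fix
the root rule of such a tree of least height. The nonterminals in the body of
that rule have idle trees of smaller height. These choices therefore define
recursively one idle tree for each such $F$, with at most $g$ distinct subtrees
in total. Replace every maximal subtree without live nodes by the chosen tree
for its nonterminal. The value remains $u$, and there are now at most $H^2g+g$
distinct subtrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Set Cover asks whether at most $k\geq1$ of the given non-empty sets
$U_1,\dots,U_g\subseteq\{1,\dots,n\}$ cover $\{1,\dots,n\}$. It is
\NP-hard~\cite{Kar72}. Let $d_j$ be the number of sets that contain $j$. We may
assume that $d_j\geq1$ for all $j$.

Besides the three inclusions, $\Omc$ contains $A(z)$ and the following
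assertions.
\begin{itemize}
\item $R(r_i,o)$ and $S(r_i,r_{i+1})$ for $1\leq i\leq g+k$, where $r_{g+k+1}$
denotes $z$.
\item $S(o,z)$, and $R(o,t_{i,1})$ for $1\leq i\leq g$.
\item For each $U_i=\{j_1,\dots,j_s\}$, the assertions $R(t_{i,l},e_{j_l})$ and
$S(t_{i,l},t_{i,l+1})$ for $1\leq l\leq s$, where $t_{i,s+1}$ denotes $z$.
\item For each $j$, the assertion $S(e_j,z)$, and $R(e_j,f_{j,l})$ and
$A(f_{j,l})$ for $0\leq l\leq d_j$.
\end{itemize}
Give each axiom its own variable, and let $m$ be the product of all of them. We
show that $\Omc\models(A(r_1),m)$ iff there is a cover of size at most $k$.

The ontology has no $\bot$, and $\Pi_\Omc$ has no spawn rule. By
Lemma~\ref{lem:universal}, the entailed annotations of $A(r_1)$ are the sets of
variables of the axioms used by trees of the following kind. The root is
labelled $r_1$. A node labelled $z$ or $f_{j,l}$ is a leaf, and uses the
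assertion of $A$ on its label. Any other node chooses one $R$-successor and one
$S$-successor of its label as the labels of its children. It uses the two
corresponding role assertions and the three inclusions.

In such a tree, $o$ occurs exactly $g+k$ times. Let $k_i$ be the number of these
occurrences that choose $t_{i,1}$. Then $\sum_ik_i=g+k$, and all non-negative
integers with this sum can be realized. The label $e_j$ occurs
$\sum_{i:\,j\in U_i}k_i$ times, and each occurrence freely chooses one of the
$d_j+1$ individuals $f_{j,l}$. Hence a tree that uses all axioms exists iff the
numbers $k_i$ can be chosen so that
\[
k_i\geq1\ \text{ for all } i,\qquad
\sum_{i:\,j\in U_i}k_i\geq d_j+1\ \text{ for all } j .
\]
Given the first condition, the second says that the sets $U_i$ with $k_i\geq2$
form a cover. There are at most $k$ such sets. Conversely, given a cover of size
at most $k$, put $k_i=2$ for its members and $k_i=1$ otherwise. Then increase
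$k_1$ until the sum is $g+k$.

The ontology has width $0$, so the completeness claims follow from
Theorem~\ref{thm:np}.
\end{proof}

\begin{remark}\label{rem:setcover}
In this construction, replace $g+k$ by $k$. Annotate each $A(f_{j,l})$ with
$x_j$ and every other axiom with $1$. Then $(A(r_1),x_1\cdots x_n)$ is entailed
iff there is a cover of size at most $k$. A bound $\gamma^{|m|}|\Omc|^{O(1)}$ in
Theorem~\ref{thm:fpt} would therefore solve Set Cover in time $\gamma^n$, up to
a polynomial factor.
\end{remark}

\end{document}
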